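\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Three radius theorems]{Three radius theorems for spherical means on $H$-type groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which sets of radii make the spherical means injective on an $H$-type group, and in particular on the Heisenberg group, when no growth condition is imposed on the function. Two radii never suffice. Given any two, all but countably many choices of a third radius do, and spectral synthesis holds for the corresponding convolution equations. We obtain an exact criterion for the bi-spherical means as well. For Kor\'anyi spheres and balls we show that two radii never suffice and that almost every three do. A corollary is the two radius theorem in $L^p$ asked for by Narayanan, Sanjay and Yasser.
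\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic question of integral geometry asks how many radii are needed before the averages of a function over all spheres with those radii determine it. In Euclidean space the answer is two. One radius is not enough, because a plane wave of suitable frequency has zero average on every sphere of that radius. But if the averages of a locally integrable function vanish for two radii whose ratio is not a quotient of zeros of the appropriate Bessel function, then the function is zero. This is Zalcman's two radius theorem \cite{Za72,Za80}, which has its roots in the work of Delsarte and Lions \cite{DL}. It requires no bound on the function, and it extends in the same form to rank one symmetric spaces \cite{BZ}.

On the Heisenberg group $\mathbb H^n$ the known results are of a different kind. Thangavelu \cite{Th} showed that one radius suffices in $L^p$, $1\le p<\infty$. Agranovsky, Berenstein, Chang and Pascuas \cite{ABCP} proved a two radius theorem for bounded functions, and Eby \cite{E11} obtained results of both types for gauge balls. On an $H$-type group with centre of dimension $m\ge2$, Narayanan, Sanjay and Yasser \cite{NSY} proved one radius theorems for three kinds of spherical means when $p\le 2m/(m-1)$, and asked for a two radius theorem for larger $p$. Dalai and Srivastava \cite{DS} consider two radii for tempered functions periodic in the central variable. The theory of twisted convolution equations in \cite{VV} allows arbitrary growth in $z$ for functions of the form $e^{i\lambda t}F(z)$. As far as we know, no finite set of radii was known to determine an arbitrary continuous function, even on $\mathbb H^1$.

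We solve this problem without growth conditions on every $H$-type group. The number of radii needed turns out to be three.

Let $G=\R^{2n}\times\R^m$ be an $H$-type group, with the group law
\[
(z,t)(z',t')=(z+z',\,t+t'+\tfrac12[z,z']).
\]
We allow $m=1$, in which case $G=\mathbb H^n$. Let $\mu_r$ be the normalized surface measure on $\{(z,0):|z|=r\}$. The \emph{spherical means} of $f$ are the convolutions $f*\mu_r$. For $(\kappa,\xi)\in\C^2$ let $w=w_{\kappa,\xi}$ be the solution, regular at the origin, of
\begin{equation}\label{w}
w''+\frac{2n-1}{r}\,w'+\Big(\xi-\frac{\kappa r^2}{4}\Big)w=0,\qquad w(0)=1.
\end{equation}
It is entire in $(r,\kappa,\xi)$. For $\kappa=0$ it is a multiple of $J_{n-1}(\sqrt\xi r)/(\sqrt\xi r)^{n-1}$, and for $\kappa=\lambda^2\neq0$,
\begin{equation}\label{kummer}
w_{\kappa,\xi}(r)=e^{-\lambda r^2/4}\,{}_1F_1\Big(\frac n2-\frac{\xi}{2\lambda};\,n;\,\frac{\lambda r^2}{2}\Big).
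\end{equation}
By a \emph{joint eigenfunction} we mean an eigenfunction of both the sublaplacian and the Laplacian of the centre.

\begin{thm}\label{first}
Let $\mathcal R\subset(0,\infty)$ have at least two elements.
\begin{enumerate}
\item The equations $f*\mu_r=0$, $r\in\mathcal R$, have no nonzero solution in $L^1_{\rm loc}(G)$ if and only if no function $w_{\kappa,\xi}$ vanishes on all of $\mathcal R$.
\item Every smooth solution of these equations is a limit in $C^\infty(G)$ of finite sums of solutions which are joint eigenfunctions.
\item For any $0<r<s$, the set
\[
\Sigma(r,s)=\{(\kappa,\xi)\in\C^2:\ w_{\kappa,\xi}(r)=w_{\kappa,\xi}(s)=0\}
\]
is a countably infinite subset of $\R^2$. Hence injectivity fails for every pair $\{r,s\}$, and it holds for $\{r,s,\rho\}$ for all but countably many $\rho>0$.
\end{enumerate}
\end{thm}

Growth conditions discard most of $\Sigma(r,s)$. This gives the following answer to the question in \cite{NSY}.

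\begin{cor}\label{Lp}
Let $m\ge2$ and $\frac{2m}{m-1}<p<\infty$. The equations $f*\mu_r=f*\mu_s=0$ have no nonzero solution in $L^p(G)$ if and only if there is no $k$ for which $r^2/s^2$ is a quotient of zeros of the Laguerre polynomial $L_k^{n-1}$. For $p=\infty$ the same holds with the additional condition that $r/s$ is not a quotient of positive zeros of $J_{n-1}$.
\end{cor}

Next, let $\nu_s$ be the normalized surface measure on $\{(0,t):|t|=s\}$. The \emph{bi-spherical means} are the convolutions with $\mu_{r,s}=\mu_r*\nu_s$. Put $j_\kappa(s)=\int e^{i\sqrt\kappa\, t_1}\,d\nu_s$.

\begin{thm}\label{second}
The equations $f*\mu_{r_i,s_i}=0$, $1\le i\le N$, have no nonzero solution in $L^1_{\rm loc}(G)$ if and only if the $N$ functions $w_{\kappa,\xi}(r_i)j_\kappa(s_i)$ have no common zero $(\kappa,\xi)\in\C^2$. This never happens for $N=2$. For $N=3$ it happens for almost every choice of the radii.
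\end{thm}

Finally, consider the Kor\'anyi norm, which for the above group law is
\[
|(z,t)|=(|z|^4+16|t|^2)^{1/4}.
\]
Let $\sigma_r$ be the probability measure on the sphere $|(z,t)|=r$ given by polar coordinates with respect to the dilations $(z,t)\mapsto(rz,r^2t)$. The convolutions $f*\sigma_r$ are the \emph{homogeneous spherical means}. Let $\chi_r$ be the normalized Lebesgue measure on the ball $|(z,t)|\le r$. Injectivity for the measures $\chi_r$ is the Pompeiu problem for Kor\'anyi balls.

\begin{thm}\label{third}
Let $\alpha_r$ stand for either of the families $\sigma_r$, $\chi_r$.
\begin{enumerate}
\item For any $r_1,r_2>0$ there is a nonzero smooth $f$ with $f*\alpha_{r_1}=f*\alpha_{r_2}=0$.
\item For almost every $(r_1,r_2,r_3)\in(0,\infty)^3$, the only $f\in L^1_{\rm loc}(G)$ with $f*\alpha_{r_i}=0$ for $i=1,2,3$ is $f=0$.
\end{enumerate}
\end{thm}

The Fourier transform and the Tauberian theorems used in the earlier work are not available for functions of arbitrary growth. The Euclidean arguments do not carry over directly either. There are now two spectral parameters, and Schwartz's theorem on mean periodic functions is false in two variables \cite{Gu}. Nor can the Dirac measure be recovered from finitely many $\mu_r$ by convolution with compactly supported distributions (Remark \ref{nodecon}).

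Theorem \ref{first} rests on the observation that $(x,y)\mapsto f*\mu_x*\mu_y$ satisfies, on the rectangle $[0,r]\times[r,s]$, the boundary conditions of a self-adjoint two-parameter Sturm--Liouville problem. Such problems go back to Klein; see \cite{At,Vo}. For Theorem \ref{third} we use H\"ormander's division theorem, the standard tool of Euclidean deconvolution (see \cite{BY}, and \cite{E13} for its role on $\mathbb H^n$). We transfer it to $G$ by means of an auxiliary equation which is hyperbolic far from the centre.

Section 2 collects the preliminaries. In Section 3 we construct spectral projections attached to a pair of radii. Section 4 contains the deconvolution argument and the estimates for the homogeneous means. The results stated above are proved in Section 5.

\section{Preliminaries}

For $a\in\R^m$ define the skew-symmetric map $J_a$ of $\R^{2n}$ by $\langle J_az,z'\rangle=\langle a,[z,z']\rangle$. The $H$-type condition of Kaplan \cite{Ka} is $J_a^2=-|a|^2I$. Put $T=-\Delta_t$. The left invariant sublaplacian is
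\[
\cL=-\Delta_z+\tfrac14|z|^2T-\sum_{i=1}^m\langle J_{e_i}z,\nabla_z\rangle\,\partial_{t_i}.
\]
We call a function or distribution \emph{radial} if it is invariant under the action of $O(2n)$ on $z$; nothing is required in $t$. Write $f^\natural$ for the average of $f$ over this action. The vector fields $\langle J_{e_i}z,\nabla_z\rangle$ generate rotations. Therefore, with $r=|z|$,
\begin{equation}\label{radial}
(\cL f)^\natural=\cL f^\natural=\big(A_r+\tfrac14r^2T\big)f^\natural,\qquad A_r=-\partial_r^2-\frac{2n-1}{r}\,\partial_r .
\end{equation}
In particular $\Phi_{\kappa,\xi}(z,t)=w_{\kappa,\xi}(|z|)j_\kappa(|t|)$ satisfies $\cL\Phi_{\kappa,\xi}=\xi\Phi_{\kappa,\xi}$ and $T\Phi_{\kappa,\xi}=\kappa\Phi_{\kappa,\xi}$.

For a compactly supported distribution $\alpha$ put $M_\alpha f(g)=\langle\alpha,f(g\,\cdot)\rangle$. This is right convolution with the image of $\alpha$ under inversion, and $M_\alpha M_{\alpha'}=M_{\alpha*\alpha'}$. The measures in the introduction are invariant under inversion, so for them $M_\alpha f=f*\alpha$. We abbreviate $M_r=M_{\mu_r}$ and $N_s=M_{\nu_s}$, and note that
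\begin{equation}\label{translate}
\big(f(g\,\cdot)\big)^\natural(z,t)=M_{|z|}f\big(g(0,t)\big).
\end{equation}
The operators $M_\alpha$ commute with left convolution by test functions. In proving injectivity we may therefore assume that $f$ is smooth.

The following facts are standard (compare \cite{DR}).

\begin{lemma}\label{basic}
Let $\alpha,\alpha'$ be compactly supported radial distributions and let $f\in C^\infty(G)$.
\begin{enumerate}
\item The distribution $\alpha*\alpha'$ is radial, and $M_\alpha$ commutes with $M_{\alpha'}$, $\cL$, $T$ and $f\mapsto f^\natural$.
\item The Darboux equation $(A_r+\frac14r^2T)M_rf=\cL M_rf$ holds.
\item If $Tf=\kappa f$, then $N_sf=j_\kappa(s)f$. If also $\cL f=\xi f$, then $M_rf=w_{\kappa,\xi}(r)f$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Fourier transform in $t$ at $a\ne0$ turns $\alpha*\alpha'$ into a twisted convolution of rotation invariant distributions on $\R^{2n}$, with complex structure $J_a/|a|$. This convolution is invariant under the unitary group, which is transitive on spheres, so it is rotation invariant. Complex conjugation of the variable fixes it and reverses the order of the factors. Thus $\alpha*\alpha'$ is radial and equals $\alpha'*\alpha$. The operators $\cL$ and $T$ have the form $M_{\alpha'}$, with $\alpha'=-\Delta_z\delta_0$ and $\alpha'=-\Delta_t\delta_0$. It also follows that $M_\alpha f^\natural$ is radial. For every radial $\alpha'$,
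\[
\langle\alpha',M_\alpha f\rangle=\langle\alpha'*\alpha,f\rangle=\langle\alpha'*\alpha,f^\natural\rangle=\langle\alpha',M_\alpha f^\natural\rangle,
\]
so $(M_\alpha f)^\natural=M_\alpha f^\natural$. This proves (1).

For (2), apply \eqref{radial} to $f(g\,\cdot)$ and use \eqref{translate} and (1). Under the hypotheses of (3), the function $r\mapsto M_rf(g)$ is then a regular solution of the equation in \eqref{w}, with value $f(g)$ at $0$. The statement about $N_s$ follows in the same way from the Euclidean Darboux equation.
\end{proof}

\begin{lemma}\label{holmgren}
If $f\in C^\infty(G)$ and $M_rf=0$ for all $r$ in an interval $(r_0,r_1)$, then $f=0$.
\end{lemma}

\begin{proof}
Take $r_0\geq 0$ minimal, and suppose that $r_0>0$. The Darboux equation has analytic coefficients on $(0,r_1)\times G$, and the hypersurface $r=r_0$ is not characteristic. By Holmgren's theorem \cite[Theorem 5.3.1]{H63}, there is a neighbourhood of $(r_0,0)$ on which every solution that is zero for $r>r_0$ vanishes. Applying this to all left translates of $f$, we get $M_rf=0$ for $r$ near $r_0$, a contradiction. So $r_0=0$, and $f=\lim_{r\to0}M_rf=0$.
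\end{proof}

We shall also use the following theorem of H\"ormander \cite{H67}.

\begin{thm}\label{division}
Let $F_1,\dots,F_N$ be Fourier--Laplace transforms of compactly supported distributions on $\R^d$. Suppose that for some $c,K>0$,
\begin{equation}\label{coprime}
\sum_i|F_i(\zeta)|\ge c\,(2+|\zeta|)^{-K}e^{-K|\im\zeta|},\qquad\zeta\in\C^d.
\end{equation}
Then $\sum_i\Psi_iF_i=1$ for some Fourier--Laplace transforms $\Psi_i$ of compactly supported distributions.
\end{thm}

\section{Spectral projections for two radii}

Fix $0<r<s$. Let $\mathcal H$ be the $L^2$ space of the rectangle $(0,r)\times(r,s)$ with respect to the measure $\frac14(y^2-x^2)(xy)^{2n-1}dx\,dy$.

The next proposition is an instance of the expansion theory for right definite multiparameter problems \cite{At,Vo}. Since the endpoint $0$ is singular and the weight vanishes at a corner, we give a proof. It uses Atkinson's finite dimensional theorem and a compactness argument of the kind found in \cite{Vo}.

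\begin{prop}\label{complete}
The set $\Sigma(r,s)$ is contained in $\R^2$. The functions $w_{\kappa,\xi}(x)w_{\kappa,\xi}(y)$, for $(\kappa,\xi)\in\Sigma(r,s)$, form an orthogonal basis of $\mathcal H$. In particular $\Sigma(r,s)$ is countably infinite.
\end{prop}

\begin{proof}
Let $H_1$ and $H_2$ be the spaces of rotation invariant $L^2$ functions on the ball $|z|<r$ and on the annulus $r<|z|<s$, viewed as functions of the radius. Let $V_i\subset H_i$ be the corresponding Sobolev spaces $H^1_0$; these inclusions are compact. Write $(\cdot,\cdot)$ for the inner product and $q$ for the Dirichlet form on either space. Put
\[
p_1(x)=\tfrac14(r^2-x^2),\qquad p_2(y)=\tfrac14(y^2-r^2),\qquad\gamma=\xi-\tfrac14\kappa r^2.
\]
The weights $p_1,p_2$ are positive, and
\[
\langle u\otimes v,u'\otimes v'\rangle_{\mathcal H}=(p_1u,u')(v,v')+(u,u')(p_2v,v').
\]
In this proof primes do not denote derivatives. Consider the following system for $u\in V_1$ and $v\in V_2$ with $(u,u)=(v,v)=1$:
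\begin{equation}\label{system}
q(u,\cdot)-\kappa(p_1u,\cdot)=\gamma(u,\cdot)\ \text{ on }V_1,\qquad
q(v,\cdot)+\kappa(p_2v,\cdot)=\gamma(v,\cdot)\ \text{ on }V_2.
\end{equation}
Both equations are weak forms of \eqref{w}. The first says that $u$ is a multiple of $w_{\kappa,\xi}$ and that $w_{\kappa,\xi}(r)=0$. Then $v$ is also a multiple of $w_{\kappa,\xi}$, since both solve the same equation and vanish at $r$. So \eqref{system} is solvable exactly when $(\kappa,\xi)\in\Sigma(r,s)$. Testing against $u$ and $v$ and subtracting gives
\[
\kappa\big[(p_1u,u)+(p_2v,v)\big]=q(u,u)-q(v,v).
\]
Hence $\kappa$ and $\gamma$ are real, and we may work with real functions. Two solutions satisfy
\begin{align*}
(\kappa-\kappa')(p_1u,u')+(\gamma-\gamma')(u,u')&=0,\\
-(\kappa-\kappa')(p_2v,v')+(\gamma-\gamma')(v,v')&=0.
\end{align*}
If $(\kappa,\gamma)\ne(\kappa',\gamma')$, the determinant of this system vanishes, that is, $u\otimes v\perp u'\otimes v'$ in $\mathcal H$. It remains to prove completeness.

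\emph{The finite dimensional problem.} Choose increasing $N$-dimensional subspaces $V_i^N$ whose union is dense in $V_i$, and consider \eqref{system} with $V_i^N$ in place of $V_i$. Let $a_j(\kappa)$ and $b_l(\kappa)$, $1\le j,l\le N$, be the ordered eigenvalues of the two forms. As $\kappa$ runs over $\R$, each $a_j$ decreases strictly and continuously from $+\infty$ to $-\infty$, and each $b_l$ increases. So $a_j(\kappa)=b_l(\kappa)$ has exactly one solution for each pair $(j,l)$.

The number of pairs leading to a given $(\kappa,\gamma)$ is the product of the dimensions of the two eigenspaces. In these eigenspaces choose orthonormal bases diagonalizing the forms $(p_i\cdot,\cdot)$. Together with the orthogonality argument above, this gives $N^2$ mutually orthogonal products $u\otimes v$. After normalization they form an $\mathcal H$-orthonormal basis $\{e_i\}$ of $V_1^N\otimes V_2^N$, with parameters $(\kappa_i,\gamma_i)$.

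We have $\gamma_i\ge0$, by the second equation if $\kappa_i\ge0$ and by the first if $\kappa_i\le0$. The bilinear form defined by
\[
\mathcal E(u\otimes v,u'\otimes v')=q(u,u')(p_2v,v')+(p_1u,u')q(v,v')
\]
satisfies $\mathcal E(e_i,\cdot)=\gamma_i\langle e_i,\cdot\rangle_{\mathcal H}$ on $V_1^N\otimes V_2^N$. Therefore, for $F$ in this space and $\Gamma>0$,
\begin{equation}\label{tail}
\|F\|_{\mathcal H}^2\le\sum_{\gamma_i\le\Gamma}\langle F,e_i\rangle_{\mathcal H}^2+\Gamma^{-1}\mathcal E(F,F).
\end{equation}

\emph{Passage to the limit.} Consider a solution of the finite dimensional problem with $\gamma\le\Gamma$. If $\kappa\ge0$, then $q(v,v)+\kappa(p_2v,v)\le\Gamma$. Thus $v$ lies in a fixed compact subset of the unit sphere of $H_2$, on which $(p_2v,v)$ has a positive minimum. This bounds $\kappa$, and then $q(u,u)$, independently of $N$. The case $\kappa\le0$ is symmetric. By the min-max principle the indices $j,l$ are bounded as well. So the number of terms in the sum in \eqref{tail} is bounded.

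Along a subsequence of $N$ this number is constant, the parameters converge, and the factors $u,v$ converge weakly in $V_i$ and strongly in $H_i$. The limits solve \eqref{system}, and the limits of the $e_i$ are orthonormal in $\mathcal H$. Let $\Pi$ be the projection onto the closed span of the functions in the statement. We obtain
\[
\|F\|_{\mathcal H}^2\le\|\Pi F\|_{\mathcal H}^2+\Gamma^{-1}\mathcal E(F,F)
\]
for $F$ in the dense subspace $\bigcup_NV_1^N\otimes V_2^N$. Letting $\Gamma\to\infty$ gives $\Pi=I$.
\end{proof}

For $(\kappa,\xi)\in\Sigma(r,s)$ we define the (unnormalized) spectral projection
\[
P_{\kappa,\xi}f=\int_0^r\!\!\int_r^sM_xM_yf\;w_{\kappa,\xi}(x)w_{\kappa,\xi}(y)\,(y^2-x^2)(xy)^{2n-1}\,dy\,dx .
\]
It is a convolution with a compactly supported radial measure, so it acts on functions of any growth.

\begin{thm}\label{projection}
Let $f\in C^\infty(G)$ and $M_rf=M_sf=0$.
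\begin{enumerate}
\item We have $\cL P_{\kappa,\xi}f=\xi P_{\kappa,\xi}f$ and $TP_{\kappa,\xi}f=\kappa P_{\kappa,\xi}f$.
\item If $P_{\kappa,\xi}f=0$ for all $(\kappa,\xi)\in\Sigma(r,s)$, then $f=0$.
\item The function $f$ lies in the closed span, in $C^\infty(G)$, of the central translates of the functions $P_{\kappa,\xi}f$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $U=M_xM_yf=M_yM_xf$ and $w=w_{\kappa,\xi}$. Then $U$ vanishes for $x=r$, for $y=r$ and for $y=s$. With $D_1=\cL-\xi$ and $D_2=\frac14(T-\kappa)$, the Darboux equation reads
\[
\big(A_x+\tfrac14\kappa x^2-\xi\big)U=(D_1-x^2D_2)U,
\]
and the same equation holds in $y$. By Green's formula, the left side integrates to zero against $w(x)x^{2n-1}dx$ on $(0,r)$. The same is true in $y$ on $(r,s)$. Hence the functions
\[
I_{ij}=\int_0^r\!\!\int_r^sU\,x^{2i}y^{2j}\,w(x)w(y)(xy)^{2n-1}\,dy\,dx
\]
satisfy $D_1I_{0j}=D_2I_{1j}$ and $D_1I_{i0}=D_2I_{i1}$. Since $P_{\kappa,\xi}f=I_{01}-I_{10}$, we get
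\[
D_2P_{\kappa,\xi}f=D_1I_{00}-D_1I_{00}=0,\qquad D_1P_{\kappa,\xi}f=D_2I_{11}-D_2I_{11}=0.
\]
This is (1).

If all the projections vanish, Proposition \ref{complete} shows that $U=0$ on the rectangle, at every point of $G$. Taking $x=0$ gives $M_yf=0$ for $r<y<s$, and (2) follows from Lemma \ref{holmgren}.

For (3), let $\psi$ be a compactly supported distribution annihilating the central translates in question, and put $h(g)=\langle\psi,f(\cdot\,g)\rangle$. Then $M_rh=M_sh=0$ and $P_{\kappa,\xi}h(0,t)=0$ for all $t$. By Lemma \ref{basic} and \eqref{translate}, the function $h^\natural$ satisfies the same two equations, and
\[
P_{\kappa,\xi}h^\natural(z,t)=(P_{\kappa,\xi}h)^\natural(z,t)=w_{\kappa,\xi}(|z|)\,P_{\kappa,\xi}h(0,t)=0.
\]
So $h^\natural=0$ by (2), and $\langle\psi,f\rangle=h^\natural(0)=0$. The Hahn--Banach theorem finishes the proof.
\end{proof}

\section{Deconvolution and estimates for the homogeneous means}

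We begin with a criterion for injectivity which applies to any radial measures. Fix $B>0$. For $\zeta=(\zeta_0,\zeta')\in\C\times\C^m$ put
\begin{equation}\label{zeta}
\kappa=\frac{\zeta'\cdot\zeta'}{B},\qquad\xi=\zeta\cdot\zeta,\qquad\varphi_\zeta(z,t)=e^{i\zeta'\cdot t/\sqrt B}\,w_{\kappa,\xi}(|z|),
\end{equation}
where the dot product is bilinear. Then $\cL\varphi_\zeta=\xi\varphi_\zeta$ and $T\varphi_\zeta=\kappa\varphi_\zeta$. By \eqref{translate} and Lemma \ref{basic}, $(\varphi_\zeta(g\,\cdot))^\natural=\varphi_\zeta(g)\varphi_\zeta$. So for radial $\alpha$,
\begin{equation}\label{eigen}
M_\alpha\varphi_\zeta=\widehat\alpha(\zeta)\varphi_\zeta,\qquad\text{where }\ \widehat\alpha(\zeta)=\langle\alpha,\varphi_\zeta\rangle.
\end{equation}

\begin{lemma}\label{energy}
For $0\le x\le\sqrt{2B}$ we have
\[
|w_{\kappa,\xi}(x)|+(1+|\zeta|)^{-1}|w'_{\kappa,\xi}(x)|\le C_B\,e^{x|\im\zeta|}.
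\]
\end{lemma}

\begin{proof}
The function $b(x)=1-x^2/(4B)$ is decreasing, with values in $[\frac12,1]$, and $\xi-\kappa x^2/4=\zeta_0^2+b\,\zeta'\cdot\zeta'$. Put $\rho^2=|\zeta_0|^2+b|\zeta'|^2$. Then $|\rho^2-(\xi-\kappa x^2/4)|\le2\rho|\im\zeta|$. Differentiate $E=|w'|^2+(1+\rho^2)|w|^2$ and use \eqref{w}. The terms coming from $(2n-1)/x$ and from $b'$ are nonpositive, so
\[
E'\le2(1+2\rho|\im\zeta|)|w||w'|\le(1+2|\im\zeta|)E.
\]
Since $E(0)=1+|\zeta|^2$, the lemma follows.
\end{proof}

\begin{prop}\label{criterion}
Let $\alpha_1,\dots,\alpha_N$ be compactly supported radial measures carried by $\{|z|^2\le2B\}$. Suppose that the functions $F_i=\widehat\alpha_i$ satisfy \eqref{coprime} on $\C^{1+m}$. If $f\in C^\infty(G)$ and $M_{\alpha_i}f=0$ for all $i$, then $f=0$.
\end{prop}

\begin{proof}
By Lemma \ref{energy} and the Paley--Wiener--Schwartz theorem, Theorem \ref{division} applies. The $\widehat\alpha_i$ are even in $\zeta_0$, so we may take the $\Psi_i$ even in $\zeta_0$. Thus there are compactly supported distributions $\psi_i(\tau,t)$ on $\R\times\R^m$ with
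\[
\sum_i\Psi_i\widehat\alpha_i=1,\qquad\Psi_i(\zeta)=\big\langle\psi_i,\cos(\tau\zeta_0)e^{i\zeta'\cdot t/\sqrt B}\big\rangle .
\]
Let their supports lie in $\{|\tau|\le\tau_0\}$.

For a smooth radial function $F=F(r,t)$, consider the Cauchy problem
\[
\partial_\tau^2W+A_rW+\big(\tfrac14r^2-B\big)TW=0,\qquad W|_{\tau=0}=F,\quad\partial_\tau W|_{\tau=0}=0.
\]
For $r>2\sqrt B$ this is a wave equation with smooth coefficients. Its speed of propagation is $1$ in $r$, and is bounded in $t$ when $r$ is bounded. Hence it has a unique smooth solution $W(\tau,r,t)$ in the region $|\tau|<r-2\sqrt B$, depending continuously on $F$ in the $C^\infty$ topologies.

Fix $\rho>2\sqrt B+\tau_0$ and define continuous functionals by $\ell_i(F)=\langle\psi_i,W(\cdot,\rho,\cdot)\rangle$. If $F=\varphi_\zeta$, then $W=\cos(\tau\zeta_0)\varphi_\zeta$, because $\xi-B\kappa=\zeta_0^2$. So $\ell_i(\varphi_\zeta)=\Psi_i(\zeta)w_{\kappa,\xi}(\rho)$. By \eqref{eigen}, the identity
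\begin{equation}\label{recover}
F(\rho,0)=\sum_i\ell_i(M_{\alpha_i}F)
\end{equation}
holds for all $F=\varphi_\zeta$.

These functions span a dense subspace of the smooth radial functions. To see this, regard $\zeta'$ and $\xi$ as independent parameters. The Taylor coefficient of $(\zeta')^{\gamma}\xi^l$ in $\varphi_\zeta$ is a nonzero multiple of $t^\gamma|z|^{2l}$, plus a polynomial in $|z|^2$ and $t$ of lower degree in $t$. By induction on $|\gamma|$, the closed span contains all polynomials in $|z|^2$ and $t$, and these are dense.

Thus \eqref{recover} holds for every smooth radial $F$. Take $F=(f(g\,\cdot))^\natural$. Then $M_{\alpha_i}F=0$, so $M_\rho f(g)=0$. This holds for all $g$ and all large $\rho$, and Lemma \ref{holmgren} gives $f=0$.
\end{proof}

In the rest of this section $\alpha_r$ denotes $\sigma_r$ or $\chi_r$, and
\[
y(r)=y(r;\kappa,\xi)=\langle\alpha_r,\Phi_{\kappa,\xi}\rangle .
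\]
Since $\alpha_r$ is also invariant under $O(m)$, we have $\widehat\alpha_r(\zeta)=y(r;\kappa,\xi)$ under the substitution \eqref{zeta}. The function $y$ is entire in all three variables. By scaling and Lemma \ref{energy},
\begin{equation}\label{scale}
y(r;\kappa,\xi)=y(1;r^4\kappa,r^2\xi),\qquad y(0)=1,\qquad|y(1;\kappa,\xi)|\le Ce^{C(|\kappa|^{1/2}+|\xi|^{1/2})}.
\end{equation}

The next lemma was suggested by the formula of Cowling and Haagerup \cite{CH} for the Fourier transform of powers of the Kor\'anyi norm. We verify it directly.

\begin{lemma}\label{ode}
There are real constants $b_1,b_2,b_3$, independent of $\kappa$ and $\xi$, such that
\begin{equation}\label{fourth}
y^{(4)}=\xi^2y-\kappa\Big(\frac{r^2}{4}y''+\frac{5r}{4}y'+y\Big)+\sum_{j=1}^3b_jr^{j-4}y^{(j)}.
\end{equation}
\end{lemma}

\begin{proof}
Put $u=|z|^2/4$ and $R=r^2/4$. The sphere of radius $r$ becomes $u^2+|t|^2=R^2$. On radial functions the Haar measure is a multiple of $u^{n-1}du\,dt$, and $-\cL=u\partial_u^2+n\partial_u+u\Delta_t$. Write $[p]$ for the mean of $p$ with respect to $\sigma_r$ when $R=1$.

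Let $p=u^i|t|^l$ with $l$ even, and let $d=i+l$. Then
\[
[p]=c_{n,m}\frac{\Gamma(\frac{n+i}2)\Gamma(\frac{m+l}2)}{\Gamma(\frac{n+m+d}2)},\qquad
-\cL p=i(i+n-1)u^{i-1}|t|^l+l(l+m-2)u^{i+1}|t|^{l-2}.
\]
It follows that $[\cL^2p-(d-1)^2Tp]$ equals $(d+n+m-2)[p]$ times
\[
i(i-1)(i+n-1)+l\big\{i(i+n-1)+(i+1)(i+n)+(d-1)^2\big\}+l(l-2)(i+n).
\]
In this expression the coefficient of $n$ is $d(d-1)$, and the other terms add up to $d(d-1)^2$. So for every polynomial $p$ in $u$ and $|t|^2$ which is homogeneous of degree $d$ in $(u,t)$,
\[
d(d-1)(d+n-1)(d+n+m-2)[p]=[\cL^2p-(d-1)^2Tp].
\]
The homogeneous parts $p_d$ of $\Phi_{\kappa,\xi}$ satisfy $\cL^2p_d=\xi^2p_{d-2}$ and $Tp_d=\kappa p_{d-2}$. For spheres, $y=\sum c_dR^d$ with $c_d=[p_d]$, and hence
\[
d(d-1)(d+n-1)(d+n+m'-2)\,c_d=\big(\xi^2-\kappa(d-1)^2\big)c_{d-2}
\]
with $m'=m$. For balls, $c_d=\frac{n+m}{n+m+d}[p_d]$, and the same recurrence holds with $m'=m+2$. In terms of $\theta=R\partial_R=\frac r2\partial_r$, it says that
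\[
\theta(\theta-1)(\theta+n-1)(\theta+n+m'-2)y=R^2\big(\xi^2-\kappa(\theta+1)^2\big)y.
\]
Dividing by $R^2=r^4/16$ gives \eqref{fourth}.
\end{proof}

We now diagonalize this equation. Fix $r_*>1$ and write
\[
\xi=k^2,\qquad\kappa=\beta k^2,\qquad\eta=\beta r^2/4.
\]
For $|k|r\ge1$ and $|\eta|\le1$, the vector $Y=(y,y'/k,y''/k^2,y'''/k^3)$ satisfies
\[
Y'=k\,\mathcal C(\eta)Y+O(|Y|/r),
\]
where $\mathcal C(\eta)$ is the companion matrix of $X^4+\eta X^2-1$. Its eigenvalues are $i\omega,-i\omega,\omega^{-1},-\omega^{-1}$, where
\[
\omega=\omega(\eta)=\Big(\eta/2+\sqrt{1+\eta^2/4}\Big)^{1/2}=1+\eta/4+O(\eta^2).
\]
Assume that $|\beta|r_*^2/4\le\frac1{10}$ and $|\arg k|\le\frac1{10}$. Write $Y=S(\eta)Z$, where $S$ is the Vandermonde matrix of the eigenvalues. Then $|Z|$ is comparable to $|Y|$. Since $\eta'=2\eta/r$, we obtain for $1/|k|\le r\le r_*$
\begin{equation}\label{diag}
Z'=k\operatorname{diag}(i\omega,-i\omega,\omega^{-1},-\omega^{-1})Z+O(|Z|/r),\qquad y=Z_1+Z_2+Z_3+Z_4.
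\end{equation}
Here $\re(k/\omega)\ge|k|/2$ and $|\re(ik\omega)|=O(h)$, where
\[
h=|\im k|+|k||\im\beta|.
\]
If $k$ and $\beta$ are real, then $Z_2=\overline{Z_1}$, and $Z_3,Z_4$ are real. The next lemma uses the invariant cone argument familiar from the theory of exponential dichotomies.

\begin{lemma}\label{cone}
There are positive constants $\varepsilon,c,s_0,K$ such that the following hold whenever $|\beta|\le\varepsilon$, $|\arg k|\le\varepsilon$ and $|k|\ge K$.
\begin{enumerate}
\item $|Z(r)|^2\ge c|k|^{-K}e^{-Kh}$ for $s_0/|k|\le r\le r_*$.
\item If $k>0$ and $\beta\ge0$, then $|Z_3|+|Z_4|\le|Z_1|$ for $s_0/k\le r\le r_*-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put
\[
V=|Z_1|^2+|Z_2|^2+|Z_3|^2-9|Z_4|^2,\qquad V_*=9|Z_3|^2-|Z_1|^2-|Z_2|^2-|Z_4|^2.
\]
By \eqref{diag} there is $C\ge1$ such that
\[
V'\ge-Ch\,(V+9|Z_4|^2)+9|k||Z_4|^2-\frac Cr(V+10|Z_4|^2)
\]
and, when $k$ and $\beta$ are real,
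\begin{equation}\label{Vstar}
V_*'\ge9k|Z_3|^2-\frac Cr|Z|^2.
\end{equation}
For small $\varepsilon$ we have $Ch\le|k|/2$, and so
\begin{equation}\label{V}
V'\ge-(Ch+C/r)V\qquad\text{for }|k|r\ge3C.
\end{equation}

To start the estimate, consider first $\kappa=0$ and $k=1$. Then \eqref{diag} holds for all $r\ge1$. We claim that $V(s_0)>0$ for some $s_0\ge3C$. Otherwise $|Z|^2\le10|Z_4|^2$ for all large $r$, so $(|Z_4|^2)'\le(-2+O(1/r))|Z_4|^2$, and the even function $y$ decays exponentially. But $y(r;0,1)=\int e^{irz_1}d\alpha_1$ is the Fourier transform of a compactly supported probability measure on the line. That measure would have a real analytic density, which is impossible. This proves the claim.

By \eqref{scale}, the vector $Z(s_0/|k|)$ is a continuous function of $\kappa/|k|^4$ and $\arg k$ alone, and $|\kappa|/|k|^4=|\beta|/|k|^2$. Hence $V(s_0/|k|)$ is bounded below by a positive constant if $\varepsilon$ is small and $|k|$ is large. Integrating \eqref{V} gives
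\[
V(r)\ge c|k|^{-C}e^{-Cr_*h},\qquad s_0/|k|\le r\le r_*.
\]
Since $|Z|^2\ge V$, this proves (1).

Now let $k>0$ and $\beta\ge0$, so that $h=0$. Wherever $V_*\ge0$ we have $|Z|^2\le10|Z_3|^2$, and \eqref{Vstar} gives
\[
V_*'\ge\tfrac92k|Z_3|^2\ge\tfrac k4\big(V_*+\tfrac9{10}|Z|^2\big)\ge\tfrac k4\big(V_*+c'k^{-C}\big).
\]
So if $V_*\ge0$ at some point of $[s_0/k,r_*-1]$, then $V_*(r_*)\ge c'k^{-C}(e^{k/4}-1)$.

On the other hand, with $B=r_*^2/2$ the pair $(\kappa,\xi)$ comes from a real $\zeta$ with $|\zeta|=k$. By Lemma \ref{energy} and \eqref{w}, the functions $(x\partial_x)^jw_{\kappa,\xi}$, $j\le3$, are bounded on $[0,r_*]$ by a power of $k$. The same is true of the derivatives of $j_\kappa$. Differentiating the integral that defines $y$, we see that $|Z(r_*)|$ is bounded by a power of $k$.

Therefore $V_*<0$ on $[s_0/k,r_*-1]$ once $k$ is large. Combining this with $V>0$ gives $8(|Z_3|^2+|Z_4|^2)\le4|Z_1|^2$, and (2) follows.
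\end{proof}

\begin{prop}\label{zeros}
For any $0<r_1<r_2$ there are $\kappa,\xi>0$ with $y(r_1;\kappa,\xi)=y(r_2;\kappa,\xi)=0$.
\end{prop}

\begin{proof}
Apply Lemma \ref{cone} with $r_*=r_2+1$. On the simply connected set where $k\ge K$, $0\le\beta\le\varepsilon$ and $s_0/k\le r\le r_2$, the functions $Z_1$ and $\Xi=2Z_1+Z_3+Z_4$ do not vanish. They have continuous arguments which differ by at most $\pi/6$. Since $y=\re\Xi$, we have $y=0$ exactly when $\arg\Xi\in\frac\pi2+\pi\mathbb Z$.

At $r=s_0/k$, the value of $Z_1$ depends only on $\beta/k^2$, which ranges over a compact interval. So $\arg Z_1$ is bounded there. Also $|Z|\le2|Z_1|$, and \eqref{diag} gives $(\arg Z_1)'=k\omega+O(1/r)$. Hence
\[
\arg\Xi(r_i)=k\,\Theta_i(\beta)+O(\log k),\qquad\Theta_i(\beta)=\int_0^{r_i}\omega(\beta x^2/4)\,dx=r_i+\frac{\beta r_i^3}{48}+O(\beta^2).
\]
At $\beta=0$ we have $\Theta_1\Theta_2'-\Theta_2\Theta_1'=r_1r_2(r_2^2-r_1^2)/48\ne0$. So for some $\beta_1\in(0,\varepsilon)$, the map $(x,\beta)\mapsto(x\Theta_1(\beta),x\Theta_2(\beta))$ is a diffeomorphism on a small closed disc about $(1,\beta_1)$.

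Put $k=Lx$. As $L\to\infty$, the continuous maps $L^{-1}(\arg\Xi(r_1),\arg\Xi(r_2))$ converge uniformly to this diffeomorphism. By the homotopy invariance of the degree, their images contain a fixed disc for large $L$. So the image of $(\arg\Xi(r_1),\arg\Xi(r_2))$ contains arbitrarily large discs, and it meets $(\frac\pi2+\pi\mathbb Z)^2$.
\end{proof}

We turn to three radii. Fix a compact interval $J\subset(0,r_*]$. With $\varepsilon$ as in Lemma \ref{cone}, fix $B\ge\max(2/\varepsilon,r_*^2)$. We use the substitution \eqref{zeta}, and put
\[
\Lambda=2+|\zeta|,\qquad\widetilde Y(r)=\big(\Lambda^{-j}y^{(j)}(r)\big)_{0\le j\le3}.
\]
By \eqref{scale} there is a constant $c_0\in(0,\min J)$ with $|y(c_0/\Lambda)|\ge\frac12$ for all $\zeta$. Since $|\kappa|,|\xi|\le\Lambda^2$, equation \eqref{fourth} gives
\begin{equation}\label{gronwall}
|\widetilde Y'(r)|\le C\Lambda|\widetilde Y(r)|\qquad\text{for complex }r\text{ with }c_0/\Lambda\le|r|\le2r_*.
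\end{equation}

\begin{lemma}\label{cauchy}
There are $c,C>0$ such that $|\widetilde Y(r)|\ge c\Lambda^{-C}e^{-C|\im\zeta|}$ for all $r\in J$ and $\zeta\in\C^{1+m}$.
\end{lemma}

\begin{proof}
Suppose first that $|\zeta|$ is large and $|\im\zeta|\le\varepsilon_1|\zeta|$, where $\varepsilon_1$ is small. Then
\[
k=|\re\zeta|+O(|\im\zeta|),\qquad\beta=\frac{|\re\zeta'|^2}{B|\re\zeta|^2}+O\Big(\frac{|\im\zeta|}{|\zeta|}\Big).
\]
So Lemma \ref{cone}(1) applies, with $h=O(|\im\zeta|)$ and $|k|$ comparable to $\Lambda$. For all other $\zeta$ we have $\Lambda\le C(1+|\im\zeta|)$. Integrating \eqref{gronwall} from $c_0/\Lambda$ then gives $|\widetilde Y(r)|\ge\frac12e^{-C\Lambda}$, which suffices.
\end{proof}

To pass from $\widetilde Y$ to $y$ we must keep one of the three radii away from the zeros of $y$. We use a standard volume estimate.

\begin{lemma}\label{tube}
Let $Q\ne0$ be a polynomial of degree at most $d$ on $\C^3$, and let $0<\delta\le1$. The set of points of $J^3$ within distance $\delta$ of $\{Q=0\}$ has measure at most $C_Jd\delta$.
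\end{lemma}

\begin{proof}
Take a maximal $4\delta$-separated subset of this set, with $N$ points, and choose a zero of $Q$ within $\delta$ of each point. The open balls of radius $\delta$ about these zeros are disjoint. They lie in a region $\Omega=\{|\re\rho_i|\le C,\ |\im\rho_i|\le2\delta\}$ of $\C^3$. By Lelong's inequality, the part of $\{Q=0\}$ in each ball has four-dimensional volume at least $c\delta^4$. By Wirtinger's formula, the volume of $\{Q=0\}\cap\Omega$ is the sum of the volumes, with multiplicity, of its projections to the three coordinate spaces $\C^2$. (See \cite{Ch} for both results.) The multiplicities are at most $d$ almost everywhere, so this volume is at most $Cd\delta^2$. Thus $N\le Cd\delta^{-2}$, and the measure of our set is at most $CN\delta^3$.
\end{proof}

\begin{prop}\label{generic}
For almost every $(r_1,r_2,r_3)\in J^3$, the functions $F_i=\widehat\alpha_{r_i}$ satisfy \eqref{coprime}.
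\end{prop}

\begin{proof}
Let $y_l(r;\kappa,\xi)$ be the Taylor polynomial of $y$ in $r$ of degree $4^l$. By \eqref{scale}, it is a polynomial in $(r,\kappa,\xi)$ of degree at most $2\cdot4^l$, and it equals $1$ at $r=0$. The variety
\[
\{(\rho_1,\rho_2,\rho_3,\kappa,\xi)\in\C^5:\ y_l(\rho_i;\kappa,\xi)=0,\ i=1,2,3\}
\]
has finite fibres over $(\kappa,\xi)$, so its dimension is at most $2$. By B\'ezout's inequality \cite{He}, the degrees of its components add up to at most $8\cdot2^{6l}$. Its projection to $\C^3$ therefore lies in the zero set of a polynomial $Q_l\ne0$ of at most that degree.

By Lemma \ref{tube} and the Borel--Cantelli lemma, almost every $(r_1,r_2,r_3)\in J^3$ has distance greater than $2^{-7l}$ from $\{Q_l=0\}$ for all $l\ge l_0$, where $l_0$ depends on the triple. Fix such a triple. Let $l\ge l_0$, and let $\zeta$ satisfy $\Lambda\le2^l$. Then for at least one $i$, the polynomial $y_l(\cdot\,;\kappa,\xi)$ has no zero in the disc $|r-r_i|<2^{-7l-1}$.

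Put $\delta_0=\frac14\min(1,\min J)$ and $g(s)=y_l(r_i+\delta_0s/\Lambda)$. Then $g$ has no zero in $|s|<2^{-7l}$. By \eqref{scale}, Cauchy's estimates and Lemma \ref{cauchy},
\begin{equation}\label{error}
\sup_{|r|\le2r_*}|y-y_l|\le Ce^{C2^l}2^{-4^l}\le C'e^{C'2^l}2^{-4^l}\,|\widetilde Y(r_i)|.
\end{equation}
By \eqref{gronwall}, the function $y(r_i+\delta_0s/\Lambda)$ is bounded by $C|\widetilde Y(r_i)|$ for $|s|\le4$. By Cauchy's estimates, its maximum modulus on $|s|\le1$ is at least $c|\widetilde Y(r_i)|$. After increasing $l_0$, \eqref{error} gives the same two bounds for $g$, with other constants.

Jensen's formula now bounds the number of zeros $s_j$ of $g$ in $|s|\le3$ by a constant $K_0$. The quotient $g_1=g/\prod_j(s-s_j)$ has no zeros in that disc. By the maximum principle it satisfies the same two bounds, again with other constants. Harnack's inequality for $\log|g_1|$ gives $|g_1(0)|\ge c|\widetilde Y(r_i)|$. Hence $|g(0)|\ge c2^{-7K_0l}|\widetilde Y(r_i)|$. Using \eqref{error} and increasing $l_0$ once more, we obtain
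\[
|y(r_i)|\ge c\,2^{-7K_0l}|\widetilde Y(r_i)|.
\]
The constants are independent of $l$ and $\zeta$. Given $\zeta$, take the least $l\ge l_0$ with $\Lambda\le2^l$, and apply Lemma \ref{cauchy}.
\end{proof}

\section{Injectivity of spherical means}

We now prove the results stated in the introduction. As noted in Section 2, we may assume that $f$ is smooth.

\begin{proof}[Proof of Theorem \ref{first}]
If $w_{\kappa,\xi}$ vanishes on $\mathcal R$, then $\Phi_{\kappa,\xi}$ is a nonzero solution, by Lemma \ref{basic}.

Conversely, let $f\ne0$ be a solution, and choose $r<s$ in $\mathcal R$. The projections $P_{\kappa,\xi}$ commute with every $M_\rho$, so each $P_{\kappa,\xi}f$ is again a solution. By Theorem \ref{projection} these are joint eigenfunctions, and one of them is nonzero. For that one,
\[
0=M_\rho P_{\kappa,\xi}f=w_{\kappa,\xi}(\rho)P_{\kappa,\xi}f,\qquad\rho\in\mathcal R.
\]
This proves (1). Part (2) follows from Theorem \ref{projection}(3).

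The first assertion of (3) is in Proposition \ref{complete}. By (1), the exceptional values of $\rho$ are exactly the positive zeros of the countably many nonzero entire functions $w_{\kappa,\xi}$ with $(\kappa,\xi)\in\Sigma(r,s)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Lp}]
If $\lambda r^2/2$ and $\lambda s^2/2$ are zeros of $L_k^{n-1}$, then $\Phi_{\lambda^2,(2k+n)\lambda}$ is a solution. It decays rapidly in $z$ and like $|t|^{-(m-1)/2}$ in $t$, so it lies in $L^p$ for $p>2m/(m-1)$. This is the example in \cite{NSY}. If $\sqrt\xi r$ and $\sqrt\xi s$ are positive zeros of $J_{n-1}$, then $\Phi_{0,\xi}$ is a bounded solution.

For the converse we may assume $r<s$. If $f\ne0$ is a solution in $L^p$, then for some $(\kappa,\xi)\in\Sigma(r,s)$ the function $F=P_{\kappa,\xi}f$ is a nonzero joint eigenfunction in $L^p$. All the operators $M_\rho$ and $N_\rho$ are contractions of $L^p$. So $w_{\kappa,\xi}$ and $j_\kappa$ are bounded on $(0,\infty)$, and the latter forces $\kappa\ge0$.

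If $\kappa=\lambda^2$ with $\lambda>0$, the asymptotics of ${}_1F_1$ show that \eqref{kummer} is bounded only for $\xi=(2k+n)\lambda$, $k=0,1,\dots$. In that case $w_{\kappa,\xi}(\rho)$ is a multiple of $L_k^{n-1}(\lambda\rho^2/2)e^{-\lambda\rho^2/4}$, so $r^2/s^2$ is a quotient of zeros of $L_k^{n-1}$. If $\kappa=0$, then $r/s$ is a quotient of positive zeros of $J_{n-1}$. Moreover $F$ is then harmonic in $t$, which is impossible when $p<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
A common zero gives the solution $\Phi_{\kappa,\xi}$. Conversely, suppose that $f\ne0$ and $M_{r_i}N_{s_i}f=0$ for all $i$. For $i=1,\dots,N$ in turn, replace $f$ by $N_{s_i}f$ if the latter is nonzero. The operators commute, so we end with $f\ne0$ such that, for each $i$, either $M_{r_i}f=0$ or $N_{s_i}f=0$.

If $M_{r_i}f=0$ for all $i$, Theorem \ref{first} provides a common zero. (If the $r_i$ all coincide, take $\kappa=0$ and a zero of $J_{n-1}$.) Otherwise $N_sf=0$ for some $s=s_i$. The functions $j_\kappa$ with $j_\kappa(s)=0$ form the Fourier--Bessel basis of $L^2((0,s),x^{m-1}dx)$. Since $N_0f=f$, the function
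\[
f_1=\int_0^sN_xf\;j_\kappa(x)x^{m-1}\,dx
\]
is nonzero for one such $\kappa>0$. Green's formula gives $Tf_1=\kappa f_1$. If $j_\kappa(s_i)=0$ for all $i$, we are done. If not, then $M_rf_1=0$ for some $r=r_i$. In the same way, expand $x\mapsto M_xf_1$ on $(0,r)$ in the Dirichlet eigenfunctions of the self-adjoint operator $A_x+\kappa x^2/4$. By the Darboux equation, a nonzero coefficient $f_2$ satisfies $\cL f_2=\xi f_2$ for some $\xi$, and $Tf_2=\kappa f_2$. It still solves the original equations, so $(\kappa,\xi)$ is a common zero.

For $N=2$, choose $\kappa>0$ with $j_\kappa(s_1)=0$, and let $\xi$ be a Dirichlet eigenvalue of $A_x+\kappa x^2/4$ on $(0,r_2)$. This is a common zero.

For $N=3$ we may assume that the $r_i$ are distinct. At a common zero, either two of the factors $j_\kappa(s_i)$ vanish or two of the factors $w_{\kappa,\xi}(r_i)$ do; say the indices are $1$ and $2$. In the first case $s_1/s_2$ lies in a fixed countable set. In the second, $(\kappa,\xi)\in\Sigma(r_1,r_2)$, so $r_3$ or $s_3$ lies in a countable set determined by $r_1$ and $r_2$. The exceptional set is $\sigma$-compact, hence measurable, and it is null by Fubini's theorem.
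\end{proof}

\begin{proof}[Proof of Theorem \ref{third}]
For (1) we may assume $r_1<r_2$. Take $(\kappa,\xi)$ from Proposition \ref{zeros} and a corresponding $\zeta$. By \eqref{eigen}, $f=\varphi_\zeta$ has the required properties. For (2), Propositions \ref{generic} and \ref{criterion} give injectivity for almost every triple in $J^3$. Countably many such cubes, with $r_*$ chosen accordingly, cover $(0,\infty)^3$.
\end{proof}

\begin{remark}\label{nodecon}
There is no identity $I=\sum_{i=1}^NM_{\psi_i}M_{r_i}$ with compactly supported distributions $\psi_i$, whatever the radii. Indeed, $M_r$ multiplies the function $e^{ia\cdot t-|a||z|^2/4}$, $a\in\R^m$, by $e^{-|a|r^2/4}$, while the pairing of this function with $\psi_i$ grows at most polynomially in $|a|$. So the injectivity in Theorem \ref{first} does not come from a deconvolution formula on $G$.
\end{remark}

\begin{remark}
Unlike Theorems \ref{first} and \ref{second}, Theorem \ref{third} does not identify the exceptional triples. We do not know whether the absence of common zeros of the functions $y(r_i;\cdot,\cdot)$ is already sufficient. Also, Lemma \ref{ode} uses the constant $16$ in the Kor\'anyi norm. For other homogeneous norms, such as the norm $(|z|^4+|t|^2)^{1/4}$ used in \cite{NSY}, Proposition \ref{criterion} still applies, but we have not verified its hypothesis.
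\end{remark}

\end{document}
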